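\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\advance\textwidth by 1.3in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{theom}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bu}{\mathbf U}
\newcommand{\CG}{\mathfrak{Cg}}
\newcommand{\CN}{\mathfrak{Cn}}
\newcommand{\CH}{\mathfrak{Ch}}
\newcommand{\og}{\overline{\mathfrak g}}
\newcommand{\oh}{\overline{\mathfrak h}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}
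\newcommand{\Wl}{W_{\mathrm{loc}}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Fusion product decomposition of twisted Demazure modules]{A short proof of the fusion product decomposition\\ of twisted Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Kus and Venkatesh that a twisted Demazure module is a fusion product of untwisted Demazure modules and a smaller twisted one. The dimension formula needed for this theorem was previously obtained from Demazure operators and from the $Q$--systems for quantum affine algebras. We obtain it by applying one half of a vertex operator to an extremal weight vector. The argument covers all twisted types at once, including the hyperspecial current algebra, and needs no restriction in type $\tt E_6^{(2)}$. We include a short proof of the simplified presentation of twisted Demazure modules.
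\end{abstract}
\maketitle

\section*{Introduction}

The fusion product of Feigin and Loktev \cite{FL99} is a graded analogue of the tensor product of cyclic modules for a current algebra. Demazure modules are one of the few families for which it can be computed. For untwisted affine algebras this was done in \cite{FoL07,CSVW16}. For twisted affine algebras, the level one Demazure modules were related to untwisted modules in \cite{FK13,CIK15}, and arbitrary levels were treated by Kus and Venkatesh \cite{KV16}.

Let $\CG$ be a special or hyperspecial twisted current algebra, realized in the loop algebra of a simply--laced Lie algebra $\og$. The main theorem of \cite{KV16} is the following; the notation is explained in Sections~\ref{section1} and~\ref{section3}.

\begin{theom}
Let $\lambda=\ell(\lambda_1+\cdots+\lambda_p)+\lambda_0$, where $\ell\in\bn$ and $\lambda_0,\dots,\lambda_p\in P^+$. For $1\le q\le p$ let $\ol_q$ be any dominant integral weight of $\og$ which restricts to $\lambda_q$. Then, as graded $\CG$--modules,
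$$\D(\ell,\lambda)\cong \D_{\og}(\ell,\ell\ol_1)*\cdots*\D_{\og}(\ell,\ell\ol_p)*\D(\ell,\lambda_0).$$
\end{theom}

The proof of \cite[Theorem 7]{KV16} constructs a surjection from left to right and then compares dimensions. The comparison is the deep part, and it has two steps. The first is a tensor product decomposition, proved with Demazure operators as in \cite{FoL06,CSVW16}. It depends on a lemma about the affine Weyl group, which was checked by type and led to an extra hypothesis for $\tt E_6^{(2)}$. The second is the equality $\dim\D_{\og}(\ell,\ell\ol)=\dim\D(\ell,\ell\lambda)$, deduced from Hernandez's theorems on the untwisted and twisted $Q$--systems \cite{H06,H10}. Venkatesh and Viswanath \cite{VV22} later found a uniform proof of the lemma and so removed the extra hypothesis, leaving the rest of the argument unchanged. There is also a geometric approach through Beilinson--Drinfeld Schubert varieties; see \cite{Du23} for untwisted fusion products and \cite{HY22}, which builds on \cite{KV16}, for the twisted setting.

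We replace both steps by one construction. Let $v$ be the extremal vector which generates $\D(\ell,\lambda)$ inside an integrable highest weight module, and let $T$ be the tensor product whose associated graded module is the fusion product. In the completion of the highest weight module we consider a vector
$$w=\exp(Y)v=v+\text{terms of lower degree},$$
where $Y$ is an explicit series of imaginary root vectors. Comparing leading terms, $w$ generates a module of dimension at least $\dim\D(\ell,\lambda)$. On the other hand, commuting a root vector past $\exp(Y)$ multiplies it by a Laurent polynomial whose zeros lie over the fusion parameters. It follows that $w$ satisfies the defining relations of $T$. Thus $\dim\D(\ell,\lambda)\le\dim T$, which is the missing inequality. No character is computed, and the two steps above become corollaries.

Apart from basic facts in \cite{K90}, the only result we quote is Mathieu's presentation of Demazure modules \cite{M88}, which is also the starting point of \cite{KV16}. We need a simplified form of it, due to \cite{CV15} in the untwisted case and to \cite{KV16} in the twisted case, and we prove that too. The proof gives at the same time the first theorem of \cite{KV16}, so that the decomposition can equally be stated for the modules $V(\bxi(\ell,\lambda))$ introduced there.

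\begin{theom}
For all $\ell\in\bn$ and $\lambda\in P^+$ we have $V(\bxi(\ell,\lambda))\cong\D(\ell,\lambda)$ as graded $\CG$--modules.
\end{theom}

Several of the ideas come from earlier work. Our proof of the presentation follows the plan of \cite{CV15,KV16}. We replace their case distinctions by a convexity argument, and we use the identities of Garland \cite{G78} and Fisher-Vasta \cite{FV99} in a generating function form which can be checked on matrices. The surjection onto the fusion product is the argument of \cite{FoL07,KV16}, with the required polynomials written down explicitly. The operator $\exp(Y)$ is the creation part of a product of vertex operators \cite{FrK80,L85}, and $w$ may be viewed as an algebraic counterpart of the sections of global affine Grassmannians used in \cite{Z14,HY22}. To our knowledge, its use to prove the dimension formula is new.

Section~\ref{section1} fixes the notation and recalls Mathieu's theorem. Section~\ref{section2} contains the simplified presentation, and Section~\ref{section3} the proof of the decomposition.

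\section{Preliminaries}\label{section1}

\subsection{}\label{realization}
We write $\bz_+$ and $\bn$ for the non--negative and the positive integers, $\bu(\lie a)$ for the enveloping algebra of $\lie a$, and $x_+=\max\{0,x\}$. Let $\og$ be a simply--laced simple complex Lie algebra with Cartan subalgebra $\oh$, root vectors $X_{\pm\beta}$ and coroots $H_\beta$. The letter $\beta$ always denotes a positive root of $\og$. Normalize the invariant form by $(H_\beta|H_\beta)=2$. Let $\sigma$ be a diagram automorphism of order $m$, let $\zeta$ be a primitive $m$--th root of unity, and put $\lie h=\oh{}^{\sigma}$. We allow $m=1$, so that everything below applies also to $\og[t]$.

Extend $\sigma$ to $\mathcal L=\og\otimes\bc[t,t^{-1}]$ by $\sigma(x\otimes g(t))=\sigma(x)\otimes g(\zeta^{-1}t)$. We grade $\mathcal L$ by a derivation $d$. In the \emph{hyperspecial} case, $\og=\lie{sl}_{2n+1}$ and $m=2$, we set
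$$a_0=2,\qquad d=2t\partial_t-\ad\operatorname{diag}(1^n,0,(-1)^n).$$
In all other cases $a_0=1$ and $d=t\partial_t$. The affine Lie algebra is $\hg=\mathcal L^\sigma\oplus\bc K\oplus\bc d$, where $K$ is the canonical central element and
\begin{equation}\label{bracket}
[x,y]=[x,y]_{\mathcal L}+\frac{1}{ma_0}\langle[d,x],y\rangle K,\qquad \langle x\otimes t^i,y\otimes t^j\rangle=\delta_{i+j,0}(x|y);
\end{equation}
see \cite[Chapter 8]{K90}. The current algebra $\CG$ is the part of $\mathcal L^\sigma$ of non--negative degree, and $\lie g$ is the part of degree zero. This is the realization used in \cite{CIK15,KV16}. The triangular decomposition of $\og$ induces a decomposition $\CG=\CN^-\oplus\CH\oplus\CN^+$, and $\CH=\lie h\oplus\CH_+$ with $\CH_+$ of positive degree.

\subsection{}
Let $R^+$ and $P^+$ be the positive roots and the dominant integral weights of $\lie g$. We regard $\lie h^*$ as the space of weights of $\hg$ vanishing on $K$ and $d$. The null root $\delta$ is the weight of $t$. The standard invariant form $(\,,)$ satisfies $(\Lambda_0,\delta)=1$ and $(\delta,\delta)=0$, and $\lie h^*$ is orthogonal to $\Lambda_0$ and $\delta$. On $\lie h^*$ it is dual to $\frac1m(\,|\,)$, so that
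\begin{equation}\label{form}
(\nu,\beta|_{\lie h})=\nu\big(H_\beta+\sigma H_\beta+\cdots+\sigma^{m-1}H_\beta\big),\qquad \nu\in\lie h^*.
\end{equation}

For $\alpha\in R^+$ put $d_\alpha=(\alpha,\alpha)/2$. Let $S_\alpha=\frac12\bz_+$ if $\CG$ is hyperspecial and $\alpha$ is long (the roots of $\tt A_1$ count as long), and $S_\alpha=\bz_+$ otherwise. Put $r_k=1$ if $k$ is an integer and $r_k=\frac12$ if not. By \cite[Proposition 6.3]{K90}, the roots of $\CN^\pm$ are
$$r_k(\pm\alpha+kd_\alpha\delta),\qquad \alpha\in R^+,\ k\in S_\alpha,$$
and allowing $k\in\pm S_\alpha$ gives all real roots of $\hg$. We set $\gamma(\alpha,k)=r_k(-\alpha+kd_\alpha\delta)$ and call $k$ its \emph{slope}. For a real root $\gamma$ let $x_\gamma$ span $\hg_\gamma$, and put $\hg_{\ge\gamma}=\bigoplus_{j\in\bz_+}\hg_{\gamma+j\delta}$.

\subsection{}\label{extremal}
Fix $\ell\in\bn$. For $\lambda\in P^+$, the weight $\Lambda=\ell\Lambda_0+\lambda$ is an extremal weight of a unique irreducible integrable highest weight module $\widehat V$. Let $v_\lambda\in\widehat V$ be a non--zero vector of this weight. The Demazure module is the finite--dimensional graded module
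$$\D(\ell,\lambda)=\bu(\CG)v_\lambda\subset\widehat V.$$
The Demazure modules for $\og[t]$, which are the case $m=1$, are denoted by $\D_{\og}(\ell,\ol)$. For a real root $\gamma$ put $\kappa_\gamma(\lambda)=\big(-2(\ell\Lambda_0+\lambda,\gamma)/(\gamma,\gamma)\big)_+$. This number is zero for the roots of $\CN^+$, and
\begin{equation}\label{kappa}
\kappa_{\gamma(\alpha,k)}(\lambda)=\big(\lambda(\alpha^\vee)-k\ell\big)_+/r_k.
\end{equation}

\begin{lem}
For every real root $\gamma$ and every $x\in\hg_{\ge\gamma}$ we have $x^{\kappa_\gamma(\lambda)+1}v_\lambda=0$.
\end{lem}
\begin{proof}
Put $N=\kappa_\gamma(\lambda)+1$. The components of $x^Nv_\lambda$ have weights $\nu=\Lambda+N\gamma+j\delta$ with $j\ge0$, and
$$(\nu,\nu)-(\Lambda,\Lambda)=N\big(2(\Lambda,\gamma)+N(\gamma,\gamma)\big)+2j\ell>0.$$
But every weight $\nu$ of $\widehat V$ satisfies $(\nu,\nu)\le(\Lambda,\Lambda)$ by \cite[Proposition 11.4(a)]{K90}.
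\end{proof}

\subsection{}
The local Weyl module $\Wl(\lambda)$ is the graded $\CG$--module generated by a vector $v$ with relations
$$(\CN^+\oplus\CH_+)v=0,\qquad hv=\lambda(h)v\quad(h\in\lie h),\qquad x_{-\alpha}^{\lambda(\alpha^\vee)+1}v=0\quad(\alpha\in R^+).$$
The following is \cite[Lemme 26]{M88}. For its formulation in terms of current algebras see \cite[Corollary 1]{FoL07} and \cite[Section 4]{FK13}.

\begin{thm}\label{mathieu}
The module $\D(\ell,\lambda)$, with generator $v_\lambda$, is the quotient of $\Wl(\lambda)$ by the relations
\begin{equation}\label{dem}
x_\gamma^{\kappa_\gamma(\lambda)+1}v=0,\qquad \gamma=\gamma(\alpha,k),\quad\alpha\in R^+,\ k\in S_\alpha.
\end{equation}
\end{thm}

\section{The simplified presentation}\label{section2}

\subsection{}
Fix $\alpha\in R^+$ and $c\in\{1,\frac12\}\cap S_\alpha$, and put
$$a=\lambda(\alpha^\vee),\qquad e=x_{c(\alpha+cd_\alpha\delta)},\qquad f_k=x_{\gamma(\alpha,k)}\quad(k\in c\bz_+).$$
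Let $\lie s$ be the subalgebra generated by $e$ and the $f_k$. It is the direct sum of the span of the $f_k$ and a subalgebra $\lie s^+\subset\CH_+\oplus\CN^+$. We say that a weight vector $u\in\bu(\lie s)$ of weight $-r\alpha+sd_\alpha\delta$, and also the vector $uv$, has \emph{$k$--height}
$$\psi_k=r+(s-kr)/c,\qquad k\in c\bz_+.$$
Heights add under multiplication and are affine functions of $k$. Moreover,
\begin{equation}\label{height}
\psi_0(e^if_0^j)=j,\qquad \psi_k(f_k)=r_k,\qquad \psi_k(f_{k'})\le0\quad\text{for }k'<k.
\end{equation}

Let $V(\bxi(\ell,\lambda))$ be the quotient of $\Wl(\lambda)$ by the following relations, taken for all $\alpha\in R^+$ and $k\in S_\alpha$, with $c=r_k$:
\begin{equation}\label{vxi}
e^if_0^jv=0\qquad\text{whenever}\qquad\psi_k(e^if_0^j)>(a-k\ell)_+.
\end{equation}
This is the module so denoted in \cite{KV16}. Indeed, in the notation of that paper, the partition $\xi^\alpha$ in $\bxi(\ell,\lambda)$ satisfies $\sum_{j>k}\xi^\alpha_j=(a-k\ell)_+$ and $\phi(\xi^\alpha;k)=(a-(k+\frac12)\ell)_+$ for $k\in\bz_+$, and for $c=\frac12$ their $s$ is our $2s$. They omit the relations with $r\le0$ or $s=0$, which already hold in $\Wl(\lambda)$.

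\begin{thm}\label{simplified}
The following three sets of relations define the same quotient $\D(\ell,\lambda)$ of $\Wl(\lambda)$:
\begin{enumerate}
\item[(a)] all relations \eqref{dem};
\item[(b)] the relations \eqref{dem} with $k\ge\lfloor\lambda(\alpha^\vee)/\ell\rfloor$;
\item[(c)] the relations \eqref{vxi}.
\end{enumerate}
\end{thm}

Since $f_{k+1}\in[\CH_+,f_k]$, the relation $f_kv=0$ implies $f_{k+1}v=0$. Hence (b) reduces to the finite lists of \cite[Theorems 3 and 5]{KV16}. It is clear that (a) implies (b). The next two subsections close the circle.

\subsection{}
We show that (b) implies (c). Fix $\alpha$ and $c$, and let $k_0$ be the largest element of $c\bz_+$ with $k_0\ell\le a$. Then $k_0\ge\lfloor a/\ell\rfloor$. By (b), \eqref{kappa} and the PBW theorem, $\bu(\lie s)v$ is spanned by the vectors
$$f_0^{N_0}f_c^{N_c}\cdots f_{k_0}^{N}v,\qquad Nr_{k_0}\le a-k_0\ell.$$
So by \eqref{height}, every non--zero vector $e^if_0^jv$ satisfies
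$$\psi_k\le(a-k\ell)_+$$
for all $k\ge k_0$. It satisfies this also for $k=0$, since $f_0^{a+1}v=0$. Both sides are affine in $k$ on the interval $[0,k_0]$, so the inequality holds for all $k\in c\bz_+$. This is (c).

\subsection{}
We show that (c) implies (a). Fix $\alpha$ and $k\in S_\alpha$, and take $c=r_k$. The weights of $\lie s$ lie in the cone spanned by those of $e$ and $f_0$, and we complete $\bu(\lie s)$ and $\bu(\lie s)v$ with respect to the weight grading. By the Campbell--Hausdorff formula and induction on the weight, we can write
$$\exp(e)\exp(f_0)=u\exp(y),\qquad u=\exp(b_0f_0)\exp(b_cf_c)\exp(b_{2c}f_{2c})\cdots,$$
with scalars $b_0,b_c,\dots$ and with $y$ in the completion of $\lie s^+$.

We claim that $b_k\ne0$. Take a root $\beta$ of $\og$ which restricts to $c\alpha$. If $c=1$, the $\sigma$--conjugates of $\beta$ are equal or orthogonal, and we project $\lie s$ to the loop algebra of the copy of $\lie{sl}_2$ attached to $\beta$. If $c=\frac12$, then $\lie s$ lies in the loop algebra of the copy of $\lie{sl}_3$ attached to $\beta$ and $\sigma\beta$. In both cases $\lie s^+$ is upper triangular. We normalize the root vectors and, for $c=1$, conjugate by a diagonal matrix and rename $t^{d_\alpha}$ as $t$. For $j\in\bz_+$ we then have
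\begin{align*}
c&=1:& e&=tE_{12},& f_j&=t^jE_{21};\\
c&=\tfrac12:& e&=t(E_{12}-E_{23}),& f_j&=t^{2j-1}E_{31},\qquad f_{j+1/2}=t^j\big(E_{21}+(-1)^jE_{32}\big).
\end{align*}
The first column of $\exp(e)\exp(f_0)$ is $(1+t,1)$ in the first case and $(1-\frac t2,-1,t^{-1})$ in the second. It is proportional to the first column of the lower unitriangular matrix $u$. The $(2,1)$--entry is additive on such matrices, and therefore
$$\sum_{j\ge0}b_jt^j=\frac1{1+t}\quad(c=1),\qquad\qquad\sum_{j\ge0}b_{j+1/2}\,t^j=\frac{-1}{1-t/2}\quad(c=\tfrac12).$$
This proves the claim.

Since $yv=0$, we have $uv=\exp(e)\exp(f_0)v$. By (c), all non--zero weight components of this vector have $k$--height at most $(a-k\ell)_+$. Write $u=u'u''$, where $u'$ collects the factors of slope less than $k$. By \eqref{height}, the same bound holds for $u''v=(u')^{-1}uv$. All factors of $u''$ except the first have slope greater than $k$, so $b_k^Nf_k^Nv/N!$ is a weight component of $u''v$. Its $k$--height is $Nr_k$. Thus $f_k^Nv=0$ whenever $Nr_k>(a-k\ell)_+$, which is (a). This proves Theorem~\ref{simplified}.\qed

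\section{Fusion product decomposition}\label{section3}

\subsection{}
Let $M$ be a $\CG$--module generated by a vector $w$. Filter $M$ by the subspaces obtained by applying to $w$ the elements of $\bu(\CG)$ of degree at most $0,1,2,\dots$. The associated graded space $\gr M$ is a graded $\CG$--module generated by the image $\overline w$ of $w$. If an element of $\bu(\CG)$ kills $w$, then its component of top degree kills $\overline w$.

For the rest of the paper fix $\lambda_0\in P^+$, dominant integral weights $\ol_1,\dots,\ol_p$ of $\og$, and numbers $z_1,\dots,z_p\in\bc^\times$ with distinct $m$--th powers. Put
$$\lambda_q=\ol_q|_{\lie h},\qquad\mu=\lambda_1+\cdots+\lambda_p,\qquad\lambda=\ell\mu+\lambda_0.$$
Let $D_0=\D(\ell,\lambda_0)$. For $q\ge1$ let $D_q$ be the space $\D_{\og}(\ell,\ell\ol_q)$, regarded as a module for $\CG\subset\mathcal L$ by letting $x\otimes g(t)$ act as the Taylor series of $x\otimes g(t+z_q)$. Let $v_q$ be the generator of $D_q$, and set
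$$T=D_1\otimes\cdots\otimes D_p\otimes D_0,\qquad\mathbf v=v_1\otimes\cdots\otimes v_p\otimes v_0.$$

The algebra $\CG$ is a Lie algebra over $\bc[t^m]$. Put $F=t^m\prod_q(t^m-z_q^m)$. For $N\in\bn$, the Chinese remainder theorem gives
\begin{equation}\label{crt}
\CG/F^N\CG=\lie a_0\oplus\lie a_1\oplus\cdots\oplus\lie a_p,\qquad\lie a_0=\CG/t^{mN}\CG,\quad\lie a_q=\og\otimes\bc[t]/(t-z_q)^N,
\end{equation}
compatibly with the triangular decompositions. To identify $\lie a_q$, note that inverting $t^m$ turns $\CG$ into $\mathcal L^\sigma$, and that $\sigma$ permutes the $m$ local summands of $\mathcal L/(t^m-z_q^m)^N\mathcal L$ cyclically. For large $N$, the module $T$ is the outer tensor product of the $\lie a_q$--modules $D_q$. In particular $\mathbf v$ generates $T$, and the fusion product is defined as in \cite{KV16} by
$$\D_{\og}(\ell,\ell\ol_1)*\cdots*\D_{\og}(\ell,\ell\ol_p)*\D(\ell,\lambda_0)=\gr T.$$

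\begin{thm}\label{main}
There is an isomorphism of graded $\CG$--modules $\D(\ell,\lambda)\cong\gr T$.
\end{thm}

The proof is completed in Section~\ref{end}.

\subsection{}\label{relations}
We first record some relations satisfied by $\mathbf v$. Let $I\subset\CN^-$ be the space of elements $\sum_\beta X_{-\beta}\otimes g_\beta(t)$ such that $g_\beta$ vanishes at $z_q$ to order at least $\ol_q(H_\beta)$, for all $\beta$ and all $q\ge1$. Let $\chi$ be the character by which $\CH$ acts on $\mathbf v$, that is,
$$\chi(h\otimes t^j)=\delta_{j,0}\lambda_0(h)+\ell\sum_{q=1}^pz_q^j\,\ol_q(h).$$
Consider the following relations on a vector $w$ in a $\CG$--module:
\begin{gather}
\CN^+w=0,\qquad yw=\chi(y)w\quad(y\in\CH),\qquad x_{-\alpha}^{\lambda(\alpha^\vee)+1}w=0\quad(\alpha\in R^+),\label{R1}\\
x^{\kappa_\gamma(\lambda_0)+1}w=0\qquad\text{for all roots $\gamma$ of $\CN^-$ and all }x\in I\cap\hg_{\ge\gamma}.\label{R2}
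\end{gather}
They hold for $w=\mathbf v$. For \eqref{R1}, note that $\mathbf v$ is a highest weight vector of weight $\lambda$ in a finite--dimensional module. For \eqref{R2}, the space $I$ kills $v_1,\dots,v_p$ by \eqref{dem} for $\og[t]$, and Lemma~\ref{extremal} applies to $v_0$.

\subsection{}\label{shift}
The relations \eqref{R2} are governed by the Laurent polynomials
$$G_\beta(t)=\prod_{q=1}^p\prod_{j=0}^{m-1}\Big(1-\frac{\zeta^jz_q}{t}\Big)^{\ol_q(\sigma^{-j}H_\beta)}.$$
As a polynomial in $t^{-1}$, $G_\beta$ has constant term $1$, and it has degree $(\mu,\beta|_{\lie h})$ by \eqref{form}. Define an injective linear map by
$$\Gamma(X_{\pm\beta}\otimes g)=X_{\pm\beta}\otimes G_\beta\,g,\qquad g\in\bc[t,t^{-1}].$$
It commutes with $\sigma$, because $G_{\sigma\beta}(t)=G_\beta(\zeta^{-1}t)$. For a real root $\gamma$ put $\gamma'=\gamma-(\mu,\gamma)\delta$. This is again a real root, and the definitions give
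\begin{equation}\label{translate}
\kappa_{\gamma'}(\lambda)=\kappa_\gamma(\lambda_0),\qquad\gamma(\alpha,k)'=\gamma\big(\alpha,k+\mu(\alpha^\vee)\big).
\end{equation}

\begin{lem}
If $\gamma$ is a root of $\CN^+$, then $\Gamma(\hg_\gamma)\subset\hg_{\ge\gamma'}$. If $\gamma$ is a root of $\CN^-$, then $\Gamma(\hg_{\ge\gamma'})=I\cap\hg_{\ge\gamma}$.
\end{lem}
\begin{proof}
The first statement follows from the degree of $G_\beta$. Let $\gamma$ be a root of $\CN^-$. Then $\hg_{\ge\gamma}$ consists of the $\sigma$--invariant sums $x=\sum X_{-\beta}\otimes g_\beta$ over the roots with $\beta|_{\lie h}=-\gamma|_{\lie h}$, where $g_\beta\in t^i\bc[t]$ for an integer $i$ determined by $\gamma$. By invariance, the order of $g_\beta$ at $\zeta^jz_q$ equals the order of $g_{\sigma^{-j}\beta}$ at $z_q$. Hence $x\in I$ if and only if each $g_\beta$ vanishes at every $\zeta^jz_q$ to order at least $\ol_q(\sigma^{-j}H_\beta)$. These points are distinct and non--zero, so the condition reads $g_\beta\in G_\beta\,t^{i-(\mu,\gamma)}\bc[t]$. This says that $x\in\Gamma(\hg_{\ge\gamma'})$.
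\end{proof}

\subsection{}\label{upper}
The next proposition gives two upper bounds.

\begin{prop}
Let $M$ be a $\CG$--module generated by a vector $w$ which satisfies \eqref{R1} and \eqref{R2}. Then
\begin{enumerate}
\item[(i)] $\gr M$ is a graded quotient of $\D(\ell,\lambda)$;
\item[(ii)] $M$ is a quotient of $T$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By \eqref{R1}, $\gr M$ is a quotient of $\Wl(\lambda)$. Let $k\in S_\alpha$ with $k\ge\lfloor\lambda(\alpha^\vee)/\ell\rfloor$. Then $k\ge\mu(\alpha^\vee)$, so $\gamma(\alpha,k)=\gamma'$ for a root $\gamma$ of $\CN^-$. The element $\Gamma(x_{\gamma'})$ lies in $I\cap\hg_{\ge\gamma}$ by Lemma~\ref{shift}, and its component of top degree is $x_{\gamma'}$. Now \eqref{R2} and \eqref{translate} give $x_{\gamma'}^{\kappa_{\gamma'}(\lambda)+1}\overline w=0$. These are the relations of Theorem~\ref{simplified}(b).

(ii) Choose $N$ so large that $T$ is an outer tensor product for \eqref{crt}, that $N\ge\ol_q(H_\beta)$ for all $q$ and $\beta$, and that $\kappa_\gamma(\lambda_0)=0$ for all roots $\gamma$ of $t^{mN}\CN^-$. The space
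$$I'=I\cap t^{mN}\CN^-$$
is spanned by $\lie h$--weight vectors, so it kills $w$ by \eqref{R2}. It contains $F^N\CN^-$, and $\chi$ vanishes on $F^N\CH$. Thus the ideal $F^N\CG$ kills $w$, and $M$ is a module for \eqref{crt}. It suffices to show that for each $q$ the vector $w$ satisfies the defining relations of $v_q$ over $\lie a_q$, since these together define the outer tensor product $T$. By \eqref{R1}, the upper triangular and Cartan parts of $\lie a_q$ act on $w$ as they do on $v_q$.

Let $q=0$. Choose $\varepsilon\in\bc[t^m]$ congruent to $1$ modulo $t^{mN}$ and divisible by $(F/t^m)^N$. For a root $\gamma$ of $\CN^-$, the element $x_\gamma$ of $\lie a_0$ is represented by $\varepsilon x_\gamma\in I\cap\hg_{\ge\gamma}$. So \eqref{R2} gives all remaining relations of Theorem~\ref{mathieu} for $\lambda_0$.

Let $q\ge1$. For $j\ge\ol_q(H_\beta)$, the element $X_{-\beta}\otimes(t-z_q)^j$ of $\lie a_q$ is represented by an element of $I'$, and so it kills $w$. Also $M$ is finite--dimensional by (i), and $w$ is a highest weight vector of weight $\ell\ol_q$ for $\og\subset\lie a_q$. Hence $X_{-\beta}^{\ell\ol_q(H_\beta)+1}w=0$. By Theorem~\ref{simplified}(b) for $\og[t]$, these are all remaining relations of $D_q$.
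\end{proof}

\subsection{}\label{lower}
We now come to the lower bound, which is the heart of the proof.

\begin{prop}
There is a $\CG$--module $M$, generated by a vector $w$ satisfying \eqref{R1} and \eqref{R2}, such that $\dim M\ge\dim\D(\ell,\lambda)$.
\end{prop}
\begin{proof}
Let $\widehat V$ be the highest weight module containing $v_\lambda$. Its degrees are bounded above. Hence the product $\prod_j\widehat V[j]$ of its homogeneous components is a $\hg$--module on which infinite series of elements of negative degree, and their exponentials, act. Define $h_q\in\oh$ by $(h_q|h)=\ol_q(h)$, and put
$$Y=\sum_{i\ge1}\frac1i\sum_{q=1}^p\sum_{j=0}^{m-1}(\zeta^jz_q)^i\,\sigma^j(h_q)\otimes t^{-i},\qquad w=\exp(Y)v_\lambda,\qquad M=\bu(\CG)w.$$
For each $i$ the inner sum is $\sigma$--invariant, so it lies in $\hg$.

Choose homogeneous elements $u_1,u_2,\ldots\in\bu(\CG)$ such that the vectors $u_iv_\lambda$ form a basis of $\D(\ell,\lambda)$. Then $u_iw$ equals $u_iv_\lambda$ plus terms of lower degree. So the vectors $u_iw$ are linearly independent, and $\dim M\ge\dim\D(\ell,\lambda)$.

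It remains to check the relations. Since $\beta(\sigma^jh_q)=\ol_q(\sigma^{-j}H_\beta)$, the operator $\ad Y$ multiplies $X_{\pm\beta}\otimes g$ by the power series $\mp\log G_\beta$ in $t^{-1}$. No central term occurs, because $(\oh|X_{\pm\beta})=0$. Therefore
\begin{equation}\label{commute}
x\exp(Y)=\exp(Y)\Gamma(x)\quad(x\in\CN^+),\qquad\Gamma(x)\exp(Y)=\exp(Y)x\quad(x\in\CN^-).
\end{equation}

Let $\gamma$ be a root of $\CN^+$. Then $\Gamma(x_\gamma)\in\hg_{\ge\gamma'}$ by Lemma~\ref{shift}, and $\kappa_{\gamma'}(\lambda)=\kappa_\gamma(\lambda_0)=0$. By \eqref{commute} and Lemma~\ref{extremal},
$$x_\gamma w=\exp(Y)\Gamma(x_\gamma)v_\lambda=0.$$

Let $\gamma$ be a root of $\CN^-$ and let $x\in I\cap\hg_{\ge\gamma}$. By Lemma~\ref{shift} we have $x=\Gamma(x')$ with $x'\in\hg_{\ge\gamma'}$. By \eqref{translate}, \eqref{commute} and Lemma~\ref{extremal},
$$x^{\kappa_\gamma(\lambda_0)+1}w=\exp(Y)(x')^{\kappa_{\gamma'}(\lambda)+1}v_\lambda=0.$$
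This is \eqref{R2}.

Next let $y=h\otimes t^i\in\CH_+$, so that $\sigma h=\zeta^ih$ and $(h|\sigma^jh_q)=\zeta^{-ij}\ol_q(h)$. Then \eqref{bracket} gives
$$[y,Y]=\frac im\cdot\frac1i\sum_{q,j}(\zeta^jz_q)^i\zeta^{-ij}\,\ol_q(h)K=\sum_qz_q^i\,\ol_q(h)K.$$
Since $K$ acts by $\ell$ and $yv_\lambda=0$, we get $yw=\chi(y)w$. As $\lie h$ commutes with $Y$, it acts on $w$ by $\lambda=\chi|_{\lie h}$. Finally, each homogeneous component of $w$ has $\lie h$--weight $\lambda$, is killed by $x_\alpha$ for $\alpha\in R^+$, and lies in the integrable module $\widehat V$. So it is killed by $x_{-\alpha}^{\lambda(\alpha^\vee)+1}$. This proves \eqref{R1}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{end}
By Section~\ref{relations}, Proposition~\ref{upper}(i) applies to $T$. It gives a graded surjection $\D(\ell,\lambda)\to\gr T$. The module $M$ of Proposition~\ref{lower} is a quotient of $T$ by Proposition~\ref{upper}(ii), and hence
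$$\dim\D(\ell,\lambda)\le\dim M\le\dim T=\dim\gr T.$$
The surjection is therefore an isomorphism.\qed

\subsection{}
In particular, the fusion product depends neither on the parameters $z_q$ nor on the lifts $\ol_q$ of the weights $\lambda_q$. We conclude with the two results from which the theorem was deduced in \cite{KV16}.

\begin{cor}
We have $\dim\D_{\og}(\ell,\ell\ol_q)=\dim\D(\ell,\ell\lambda_q)$, and there is an isomorphism of $\lie g$--modules
$$\D(\ell,\lambda)\cong\D(\ell,\ell\lambda_1)\otimes\cdots\otimes\D(\ell,\ell\lambda_p)\otimes\D(\ell,\lambda_0).$$
\end{cor}
\begin{proof}
The filtration of $T$ consists of finite--dimensional $\lie g$--modules, so $T\cong\gr T\cong\D(\ell,\lambda)$ over $\lie g$. The case of a single factor $D_q$, with $\lambda_0=0$, shows that $D_q\cong\D(\ell,\ell\lambda_q)$ over $\lie g$. Both statements follow.
\end{proof}

\end{document}
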